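\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\defn}[1]{\emph{\color{Blue}#1}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\cc{\mathbb C}
\def\zz{\mathbb Z}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\mult{\operatorname{mult}}
\def\Occ{\operatorname{Occ}}
\def\Mult{\operatorname{Mult}}
\def\WR{\underline{\operatorname{WR}}}

\title[Multiplicity versus occurrence obstructions]{A polynomial gap between multiplicity \\ and occurrence obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that multiplicity obstructions in Geometric Complexity Theory are asymptotically stronger than occurrence obstructions. First, for forms of fixed even degree in $m$ variables, occurrence obstructions cannot prove lower bounds on border Waring rank beyond $O(m\log m)$. Second, we give explicit quartics for which a multiplicity obstruction proves the bound $\Omega(m^{8/7})$, and this is their border Waring rank up to a constant factor. D\"orfler, Ikenmeyer and Panova had separated the two notions in two finite cases.
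\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
How do you show that one library could not have been assembled from the shelves of another? The quick way is to find a title which the first library has and the second does not. The slow way is to count copies. Counting can only do better, but before starting on it one would like to know that it can do \emph{much} better.

The \defn{Geometric Complexity Theory} of Mulmuley and Sohoni~\cite{MS} faces the same choice. Here the libraries are coordinate rings and the titles are irreducible representations of $\GL_m$. The quick way is known to fail for the padded permanent versus the determinant~\cite{IP,BIP}. This leaves a basic problem:

\smallskip
\emph{Does counting copies ever give an asymptotically better complexity lower bound?}
\smallskip

\noindent
We show that it does, by a polynomial factor, for the border Waring rank of quartics.

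\subsection{Two kinds of obstructions}
Let $V=\cc^m$ and let $S^nV^*$ be the space of forms of degree~$n$. Denote by $\si_r\subseteq S^nV^*$ the closure of the set of sums of $r$ powers of linear forms. The \defn{border Waring rank} $\WR(F)$ is the least $r$ with $F\in\si_r$.

For a closed $\GL_m$-stable cone $Z\subseteq S^nV^*$, let $\mult_\la(Z)$ be the multiplicity of the Schur module $S_\la V$ in the coordinate ring of~$Z$. We say that $\la$ \defn{occurs} in $Z$ if $\mult_\la(Z)>0$. A partition $\la$ is a \defn{multiplicity obstruction} to $F\in\si_r$ if
$$
\mult_\la\big(\overline{\GL_m\, F}\big)\,>\,\mult_\la(\si_r).
$$
It is an \defn{occurrence obstruction} if, in addition, the right-hand side is zero. Either one implies that $\WR(F)>r$. Let $\Mult(F)$ and $\Occ(F)$ be the least $r$ for which there is no obstruction of the respective kind. These are the best lower bounds that the two methods can prove, and
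$$
\Occ(F)\,\le\,\Mult(F)\,\le\,\WR(F).
$$

The closest earlier work is by D\"orfler, Ikenmeyer and Panova~\cite{DIP}, who compared power sums with products of linear forms. They found multiplicity obstructions, and ruled out occurrence obstructions in two finite cases by a large computer calculation. They noted that this calculation does not apply to sequences, and expected multiplicity obstructions to be stronger in most cases of interest. Ikenmeyer and Kandasamy~\cite{IK} gave another infinite family of multiplicity obstructions, without excluding occurrence obstructions. For the symmetric group acting on graphs, an infinite family of separations was recently found by Grochow and Urisman~\cite{GU}. We know of no earlier case where the gap between the two lower bounds is unbounded.

\subsection{Occurrence obstructions}
Our first result says that a nearly linear number of powers already sees every representation.

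\begin{thm}\label{t:occ}
For every even $n\ge4$ there is a constant $C_n$ with the following property. Let $m\ge2$ and $r\ge C_n\, m\log m$. Then every partition which occurs in $S^nV^*$ also occurs in~$\si_r$. In particular,
$$
\Occ(F)\,=\,O(m\log m)\qquad\text{for all}\ \ F\in S^nV^*.
$$
\end{thm}

This is tight up to the logarithm. Indeed, the rectangle with $m$ rows of length $n$ occurs in $S^nV^*$, while no partition with $m$ rows occurs in~$\si_{m-1}$. For comparison, a generic form has border Waring rank $\Theta(m^{n-1})$, and Sylvester's catalecticants prove lower bounds of order~$m^{n/2}$. The theorem assumes no padding, so the long first row used in~\cite{IP,BIP} is not available.

\subsection{Multiplicity obstructions}
For an odd integer $b\ge5$, consider the quartic in $4b$ variables
$$
G_b\,:=\,\sum_{i,j\in\zz_b}x_i\,y_j\,z_{i+j}\,w_{i-j}\,.
$$
Let $F_b$ be the sum of $128\,b^6$ copies of $G_b$ in disjoint sets of variables. This is a quartic in $m=512\,b^7$ variables.

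\begin{thm}\label{t:mult}
The rectangle with $b^4$ rows of length $2b^4+2$ is a multiplicity obstruction to $F_b\in\si_r$\,, for all $r\le b^8/2$.
\end{thm}

The form $F_b$ has $128\,b^8$ monomials, and each is a sum of $8$ fourth powers. Together, the two theorems give the following answer to the problem above.

\begin{cor}\label{c:gap}
The quartics $F_b$ in $m$ variables satisfy
$$
\Occ(F_b)=O(m\log m),\qquad \Mult(F_b)=\Theta\big(m^{8/7}\big),\qquad \WR(F_b)=\Theta\big(m^{8/7}\big).
$$
\end{cor}

\subsection{Structure of the paper}
Section~\ref{s:basic} contains notation and two easy lemmas. In Section~\ref{s:occ} we prove Theorem~\ref{t:occ} by cutting Young diagrams alternately into columns and into rows. In Section~\ref{s:mult} we derive Theorem~\ref{t:mult} from a norm inequality. These two sections are independent. Remarks and open problems are in Section~\ref{s:finrem}.

\section{Definitions and basic results}\label{s:basic}

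\subsection{Partitions}
We use the notation of~\cite{Mac}. Thus $|\la|$, $\ell(\la)$ and $\la'$ are the size, the length and the conjugate of~$\la$, and $(a^s)$ is the rectangle with $s$ rows of length~$a$. The \defn{sum} $\la+\mu$ puts together the columns of two diagrams. The \defn{union} $\la\cup\mu=(\la'+\mu')'$ puts together their rows. We call $\la$ \defn{admissible} if $n$ divides~$|\la|$.

A \defn{bundle} is a family of at most $n$ rows, or of at most $n$ columns, whose total size is divisible by~$n$. Among any $n$ integers, some nonempty subfamily has sum divisible by~$n$. Hence every family of rows or columns splits into bundles and a remainder with fewer than $n$ members. If the total size is divisible by~$n$, no remainder is needed.

\subsection{Highest weight vectors}
Let $e_1,\ldots,e_m$ be the standard basis of $V$. We view a form $T$ also as a linear functional on $S^nV$. A \defn{highest weight vector} of weight $\la$ is a polynomial $f$ on $S^nV^*$ such that
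$$
f(T\circ g)\,=\,\prod_i g_{ii}^{\la_i}\cdot f(T)\qquad\text{for all upper triangular}\ \ g\in\GL_m\,.
$$
For $\la\vdash nd$, these form a space whose dimension is the \defn{plethysm coefficient} $a_\la=\langle h_d[h_n],s_\la\rangle$. They depend only on the restriction of $T$ to the span of $e_1,\ldots,e_{\ell(\la)}$. Their restrictions to $Z$ form a space of dimension $\mult_\la(Z)$. We call $\la$ \defn{positive} if $a_\la>0$. This does not depend on $m\ge\ell(\la)$.

\subsection{Sums and unions}
The first part of the next lemma is the standard \defn{semigroup property}. Combining it with conjugation is a known technique for Kronecker coefficients, see \cite{IP,LS} and~\cite[$\S$5]{PP}.

\begin{lemma}\label{l:semi}
If $\la$ and $\mu$ are positive, then so is $\la+\mu$. If both occur in $\si_r$\,, then so does $\la+\mu$. If $n$ is even and $\la,\mu$ are positive, then so is $\la\cup\mu$.
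\end{lemma}

\begin{proof}
The varieties $S^nV^*$ and $\si_r$ are irreducible, so we can multiply highest weight vectors. For even $n$, we have $\omega\big(h_d[h_n]\big)=h_d[e_n]$, see \cite[$\S$I.8, Ex.~1]{Mac}. Thus $\la$ is positive if and only if $\la'$ is a highest weight in the symmetric algebra of $\Lambda^n\cc^N$, for large~$N$. This algebra is also a domain, which gives the last claim.
\end{proof}

In particular, for even $n$ all rectangles $(n^j)=(n)\cup\ldots\cup(n)$ are positive.

\subsection{Partitions with a small tail}
The following is a variant of the small degree argument in~\cite{BIP}.

\begin{lemma}\label{l:tail}
Let $e\ge0$, and let $\la$ be a positive partition with $\ell(\la)\le m$ and at most $N$ boxes below row~$e$. Then $\la$ occurs in $\si_r$ for all $r\ge 2^{n-1}(e^{n-1}+N)$.
\end{lemma}

\begin{proof}
Take a nonzero highest weight vector $f$ of weight $\la$, written as a polynomial in the coefficients of a form, and fix one of its terms. In this term, at most $N$ factors are coefficients of monomials which involve some $x_i$ with $i>e$. Thus $f$ does not vanish identically on the span of these monomials and of all forms in $x_1,\ldots,x_e$. Every form in this span is a sum of at most $e^{n-1}+N$ products of $n$ linear forms. By polarization, each product is a sum of $2^{n-1}$ powers.
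\end{proof}

\section{Occurrence via the semigroup property}\label{s:occ}

In this section $n\ge4$ is a fixed even integer, and all constants depend only on~$n$. We build positive partitions in stages, starting with a bounded number of rows. The goal is Corollary~\ref{c:columns}, which says that columns of nearly equal height can absorb any bundle of columns.

\subsection{Wide shapes}
Let $s\ge n$ and let $E$ be the span of $e_1,\ldots,e_s$. We use two classical results. First, a generic hypersurface of degree at least $3$ and dimension at least $2$ has no nontrivial linear automorphisms~\cite{MM}. Second, a nonsingular form of degree at least $3$ has a closed $\SL(E)$-orbit \cite[Prop.~4.2]{MFK}.

We can therefore fix a nonsingular form $T_0\in S^nE^*$ whose stabilizer in $\GL(E)$ consists of the scalars $\zeta$ with $\zeta^n=1$. Its $\SL(E)$-orbit is closed and isomorphic to $\SL(E)/\Gamma$, where $\Gamma$ is the group of scalars of order dividing $\gcd(n,s)$.

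The map $S^{n-1}E\to E^*$ given by $q\mapsto T_0(q\,\cdot)$ is onto, since $T_0$ is nonsingular. Choose a basis $q_1,\ldots,q_H$ of $S^{n-1}E$ such that $T_0(q_ie_j)=\delta_{ij}$ for $i,j\le s$. Here
$$
H=H(s):=\tbinom{s+n-2}{n-1}\,\ge\,2s\,\ge\,s+n.
$$
For forms $T$ in $H$ variables, define the minors
$$
\Delta_k(T)\,:=\,\det\big[T(q_ie_j)\big]_{i,j\le k}\,,\qquad s<k\le H.
$$
Extend $T_0$ to a form $T_1$ with $T_1(q_ie_j)=\delta_{ij}$ for all $i$ and all $j>s$. Then $\Delta_k(T_1)=1$ for every~$k$.

\begin{lemma}\label{l:stable}
Fix $s\ge n$ and a partition $\mu$ with $\ell(\mu)\le s+n$. For all sufficiently large $N$, if $\mu+(N^s)$ is admissible, then it is positive.
\end{lemma}

\begin{proof}
We start with $\mu=\varnothing$. The integers $N$ for which $(N^s)$ is positive form a semigroup containing~$n$. Let $\gamma$ be its greatest common divisor, and take $g\in\GL(E)$ whose determinant is a primitive $\gamma$-th root of unity. All $\SL(E)$-invariants agree on $T_0$ and $T_0\circ g$. Both forms have closed orbits, so these orbits coincide. Therefore $\det g=\zeta^s$ for some $\zeta$ with $\zeta^n=1$, and $\gamma$ divides $n/\gcd(n,s)$. The semigroup thus contains all large $N$ with $n\mid sN$.

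For general $\mu$ we can assume that $\gcd(n,s)$ divides $|\mu|$, as otherwise no $N$ qualifies. Let $\mathcal A$ be the space of polynomials $f$ such that
$$
f(T\circ g)\,=\,\prod_{i>s}g_{ii}^{\mu_i}\cdot f(T)
$$
for all upper triangular $g$ which fix $E$ pointwise. This space is graded, stable under $\SL(E)$, and closed under multiplication by polynomials in~$T|_E$. Let $\Delta$ be the product of the minors $\Delta_k$\,, one for each column of $\mu$ of height $k>s$. Then $\Delta\in\mathcal A$. Let $M\subseteq\mathcal A$ be its $\SL(E)$-span.

Put $\al=(\mu_1,\ldots,\mu_s)$. A scalar $\zeta\in\Gamma$ acts on $S_\al E$ by $\zeta^{|\al|}$, and on $M$ by $\zeta^{|\al|-|\mu|}=\zeta^{|\al|}$. Hence $\Gamma$ acts trivially on $Y:=\operatorname{Hom}(S_\al E,M)$. Choose $y\in Y$ whose image contains~$\Delta$. The map $gT_0\mapsto gy$ is well defined on the closed orbit. Since $\SL(E)$ is reductive, it extends to an equivariant polynomial map $\Phi:S^nE^*\to Y$. For $v\in S_\al E$, let
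$$
f_v(T)\,:=\,\big(\Phi(T|_E)\,v\big)(T).
$$
Then $v\mapsto f_v$ is an $\SL(E)$-equivariant map $S_\al E\to\mathcal A$. It is nonzero, because $f_v(T_1)=1$ when $y(v)=\Delta$.

Take a nonzero homogeneous component of this map and apply it to the highest weight vector of $S_\al E$. We get a nonzero highest weight vector of weight $\mu+(N_0^s)$, for some integer $N_0$ which may be negative. It remains to add the rectangle $\big((N-N_0)^s\big)$, which is positive by the first paragraph.
\end{proof}

\begin{lemma}\label{l:wide}
There is a constant $W_0$ with the following property. Let $n\le s\le n^2+n$, and let $\la$ be admissible with
$$
\ell(\la)\le s+n,\qquad \la_1-\la_s\le n,\qquad \la_s\ge W_0\,.
$$
Then $\la$ is positive.
\end{lemma}

\begin{proof}
At most $n$ columns of $\la$ are shorter than~$s$. The others have heights in $[s,s+n]$. Let $j$ be the most frequent of these heights. For every $i\ne j$, remove rectangles $(n^i)$ until fewer than $n$ columns of height $i$ remain. We are left with an admissible partition $\mu+(N^j)$, where $N\ge W_0/(n+1)$, $\ell(\mu)\le j+n$, and $(\mu,j)$ belongs to a finite list. Now apply Lemmas~\ref{l:stable} and~\ref{l:semi}.
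\end{proof}

\subsection{Long legs}
Let
$$
w(s):=\frac{(n-1)H(s)}{s}=\Theta\big(s^{n-2}\big)\qquad\text{and}\qquad t(s):=H(s)-s=\Theta\big(s^{n-1}\big).
$$

\begin{lemma}\label{l:hook}
Let $s$ be a positive multiple of $n$, let $1\le k\le n$, and let $W\ge n\big(w(s)+1\big)+W_0$. Then $\big(W^s,k^{t(s)}\big)$ is positive.
\end{lemma}

\begin{proof}
An element $g\in\GL(E)$ multiplies $q_1\wedge\ldots\wedge q_H$ by $(\det g)^{w(s)}$. Thus the maximal minor $\Delta_H$ is a nonzero highest weight vector of weight
$$
\eta\,=\,\big((w(s)+1)^s,\,1^{t(s)}\big).
$$
Our partition is the sum of $k$ copies of $\eta$ and a rectangle with $s$ rows of length at least~$W_0$. This rectangle is a union of rectangles with $n$ rows, which are positive by Lemma~\ref{l:wide}.
\end{proof}

\begin{lemma}\label{l:rows}
There is a constant $C>n$ with the following property. Let $W\ge C$, and let $\la$ be an admissible partition which consists of $u$ rows with lengths in $[W,W+n]$, of $p$ rows with lengths strictly between $n$ and~$W$, and of $q$ rows of length at most~$n$. If
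$$
u\,\ge\,C\left(p+\frac qW+W^{1/(n-2)}\right),
$$
then $\la$ is positive.
\end{lemma}

\begin{proof}
We write $\la$ as a union of positive partitions. Call the first $u$ rows \emph{long}. At least $u/(n+1)$ of them have the same length~$W'$. Let $s^*$ be the largest $s\in\{n,2n,4n,\ldots\}$ such that $n(w(s)+1)+W_0\le W$. Then
$$
s^*=\Theta\big(W^{1/(n-2)}\big)\qquad\text{and}\qquad t(s^*)/s^*=\Theta(W).
$$

For each $k\le n$, go through $s=s^*,s^*/2,\ldots,n$. At each value, remove copies of $\big((W')^s,k^{t(s)}\big)$ for as long as $t(s)$ rows of length $k$ remain. These pieces are positive by Lemma~\ref{l:hook}. Those with $s=s^*$ use $O(q/W)$ long rows. Every smaller $s$ is used $O(1)$ times, since $t(2s)=O(t(s))$, and this takes another $O(s^*)$ long rows. For large $C$, there are enough rows of length $W'$, and at least $u/2$ long rows remain.

What is left is admissible and has at most $p+n\,t(n)$ rows which are not long. Split these into bundles and a remainder. Split the remaining long rows into \emph{packs} of $n$ equal rows, with fewer than $n^2$ rows left over. For large $C$, there are more packs than bundles. Attach each bundle to its own pack. Attach the remainder and the leftover long rows to one more pack, and leave the other packs alone. All these pieces are admissible, and they are positive by Lemma~\ref{l:wide}.
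\end{proof}

\begin{cor}\label{c:columns}
There are constants $0<\ve<1$ and $C'$ with the following property. Let $\la$ be an admissible partition which consists of $D$ columns with heights in $[h,(1+\ve)h]$, and of at most $n$ further columns of height at most~$h'$. If
$$
C'\big(1+h'/h\big)\,\le\,D\,\le\,(\ve h)^{n-2},
$$
then $\la$ is positive.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:rows} with $W=D$. We have $u\ge h$, $p\le\ve h$ and $q\le h'+2h$, so
$$
p+q/W+W^{1/(n-2)}\,\le\,\big(2\ve+2/C'\big)\,h.
$$
It suffices to take $\ve=1/(4C)$ and $C'=4C$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:occ}}
Let $\la$ be positive with $\ell(\la)\le m$. Fix a multiple $D_0\ge C'$ of~$n$, and a constant $h_1$ with $(\ve h_1)^{n-2}\ge2D_0$. A \emph{class of level} $h=h_1(1+\ve)^i$, where $i\ge0$, consists of the columns of $\la$ whose heights lie in $[h,(1+\ve)h)$ and have a given residue modulo~$n$. There are $O(\log m)$ nonempty classes, and their levels sum to~$O(m)$.

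A \emph{block} is a set of $D$ columns from one class, where $n\mid D$ and $D_0\le D\le2D_0$. Blocks are positive by Corollary~\ref{c:columns}. Let $A\ge h_1$ be a large constant. Call a class of level $h$ \emph{rich} if
$$
h\ge A\,m^{1/(n-1)}\qquad\text{and it has at least}\ \ A\big(m/h+\log m\big)\ \ \text{columns}.
$$

\smallskip
\noindent\emph{Case 1: there is no rich class.} Let $e=\lceil2Am^{1/(n-1)}\rceil$. Every column of height greater than $e$ lies in a class of level at least $Am^{1/(n-1)}$. Hence the number of boxes below row $e$ is at most
$$
\sum_{\text{classes}}2h\cdot A\big(m/h+\log m\big)\,=\,O(m\log m).
$$
Since $e^{n-1}=O(m)$, the result follows from Lemma~\ref{l:tail}.

\smallskip
\noindent\emph{Case 2: there is a rich class.} Fix one, of level~$h$. From all other classes remove as many blocks as possible. From the columns shorter than $h_1$ remove as many rectangles $(n^j)$ as possible. Call the columns which remain outside the rich class \emph{leftovers}. Move fewer than $n$ columns from the rich class to the leftovers, so that the number of columns in the rich class becomes divisible by~$n$.

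There are $O(\log m)$ leftovers. Their total size is $O(m)$ and is divisible by~$n$, so they split into bundles. Let $h'_i$ be the largest height in the $i$-th bundle, and attach to this bundle
$$
D_i\,:=\,n\,\big\lceil C'(1+h'_i/h)\big\rceil
$$
columns of the rich class. We have
$$
D_i=O(m/h)\qquad\text{and}\qquad\sum_iD_i=O\big(m/h+\log m\big),
$$
with constants independent of~$A$. For large $A$, the first estimate and $h^{n-1}\ge A^{n-1}m$ give $D_i\le(\ve h)^{n-2}$. Thus each enlarged bundle is positive by Corollary~\ref{c:columns}. The second estimate shows that the rich class has enough columns, with at least $D_0$ to spare. Split the spare columns into blocks.

We have written $\la$ as a sum of positive partitions of size $O(m)$. By Lemma~\ref{l:tail} with $e=0$, they all occur in $\si_r$ for some $r=O(m)$. By Lemma~\ref{l:semi}, so does~$\la$. \qed

\section{Multiplicities via a norm inequality}\label{s:mult}

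In this section $n=4$, the integer $b\ge5$ is odd, and $L:=b^4$. We show that no nonzero highest weight vector of weight $\big((2L+2)^L\big)$ vanishes on the orbit of~$F_b$. To do this, we differentiate it down to a nonzero constant. The point is that one copy of $G_b$ costs only $4b$ variables, but can lower the degree by about~$b^2$.

\subsection{Narrow polynomials}
It is convenient to work with all tensors $t=(t_\al)\in(\cc^L)^{\otimes4}$, where $\al\in[L]^4$. A \defn{slice} is a subspace $v\otimes\cc^L\otimes\cc^L\otimes\cc^L$, or a similar subspace with the vector $v$ in another position. A polynomial $Q(t)$ is \defn{narrow} if it is killed by every product of $2L+3$ derivatives whose directions lie in a common slice. Narrow polynomials form a $(\GL_L)^4$-module which is closed under derivatives.

Put $U=\cc^L$. A polynomial of degree $K$ in $t$ is a symmetric tensor with $K$ \emph{slots}, each of which has four \emph{legs} in~$U$. Fix $p\in\{1,2,3,4\}$ and an extra copy of $U$ labeled~$0$. Let $(0\,j)$ exchange this copy with the $p$-th leg of slot~$j$.

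\begin{lemma}\label{l:JM}
Let $\mathcal N$ be the space of narrow homogeneous polynomials of degree~$K$. The operator $\sum_{j=1}^K(0\,j)$ has norm at most $2L+2$ on $U\otimes\mathcal N$.
\end{lemma}

\begin{proof}
Under the $p$-th copy of $\GL_L$\,, the space $\mathcal N$ is a sum of modules $S_\nu U$ with $\ell(\nu)\le L$. A vector of weight $\nu$ has degree $\nu_1$ along a coordinate slice, so $\nu_1\le2L+2$. Our operator is a Jucys--Murphy element. It is self-adjoint, and by Schur--Weyl duality it acts on $S_{\nu+\square}U\subseteq U\otimes S_\nu U$ by the content of the added box, see e.g.~\cite{OV}. This content lies between $-L$ and $2L+2$.
\end{proof}

\subsection{The inequality}
Let
$$
\mathcal C\,:=\,\big\{(i,j,i+j,i-j)\,:\,i,j\in\zz_b\big\}.
$$
Since $b$ is odd, we have:
\begin{equation}\label{eq:code}
\text{the projection of $\mathcal C$ to any two coordinates is a bijection onto $\zz_b^2$\,.}
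\end{equation}
This is the classical pair of orthogonal Latin squares. For the use of such arrays to construct highly entangled tensors, see~\cite{GZ}.

Introduce four groups of variables $u^p_{i,a}$\,, where $p\in\{1,2,3,4\}$, $i\in\zz_b$ and $a\in[L]$. Write $\partial^p_{i,a}=\partial/\partial u^p_{i,a}$ and $\partial_\al=\partial/\partial t_\al$\,. Define
$$
\tau_\al(u)\,:=\,\frac1b\sum_{I\in\mathcal C}\,\prod_{p=1}^4u^p_{I_p,\al_p}\qquad\text{and}\qquad R\,:=\,\sum_\al\tau_\al\,\partial_\al\,.
$$
Thus $R$ is the derivative in the direction of the tensor $\tau(u)$. We use the Fischer inner product on polynomials, for which multiplication by a variable is adjoint to the corresponding derivative. The proof below expands a norm by commuting derivatives past variables, as in~\cite{Rez}.

\begin{lemma}\label{l:norm}
Let $\psi(t,u)$ be narrow and homogeneous of degree $K$ in~$t$, and homogeneous of degree $s\le b^2/8$ in each of the four groups~$u^p$. Then
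$$
\|R\psi\|^2\,\ge\,\Big(\frac K4-6\,b^2s^2(b+s)\Big)\|\psi\|^2.
$$
\end{lemma}

\begin{proof}
Assume that $\|\psi\|=1$. We have $\|R\psi\|^2=\sum_{\al,\be}\langle\partial_\al\psi,\,\tau_\al^*\tau_\be\,\partial_\be\psi\rangle$, where
$$
\tau_\al^*\tau_\be\,=\,\frac1{b^2}\sum_{I,J\in\mathcal C}\,\prod_{p=1}^4\Big(\delta_{I_pJ_p}\delta_{\al_p\be_p}+u^p_{J_p,\be_p}\,\partial^p_{I_p,\al_p}\Big).
$$
Expand the product, and let $S\subseteq\{1,2,3,4\}$ be the set of factors where the second summand is chosen. We bound the terms according to~$|S|$.

\smallskip
\noindent\emph{Terms with $|S|\le2$.} The array $\Psi=(\partial_\al\psi)_\al$ has squared norm~$K$. Let $X_p$ be the operator on such arrays with entries
$$
(X_p)_{\al\be}\,=\,\prod_{p'\ne p}\delta_{\al_{p'}\be_{p'}}\cdot\sum_iu^p_{i,\be_p}\,\partial^p_{i,\al_p}\,.
$$
These four operators are self-adjoint and commute. Put $\xi_p=X_p/b$. By~\eqref{eq:code}, only $I=J$ contributes to the present terms, and they add up to $\langle\Psi,P\Psi\rangle$, where
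\begin{equation}\label{eq:P}
P\,=\,1+\sum_p\xi_p+\sum_{p<p'}\xi_p\xi_{p'}\,=\,\frac12+\frac12\Big(1+\sum_p\xi_p\Big)^2-\frac12\sum_p\xi_p^2\,.
\end{equation}

View $\psi$ as a tensor with $K$ slots for $t$, and with $s$ slots in $\cc^b\otimes U$ for each group~$u^p$. Let $(j\,k)$ exchange the $p$-th leg of the $j$-th slot of $t$ with the $U$-leg of the $k$-th slot of~$u^p$. Passing to $\Psi$ singles out one slot $j$, and then $X_p=\sum_{k=1}^s(j\,k)$. By the symmetry of the slots, and since $(j\,k)(j\,k')=(k\,k')(j\,k)$ for $k\ne k'$, we get
$$
\|X_p\Psi\|^2\,=\,\sum_{j=1}^K\Big\|\sum_{k=1}^s(j\,k)\,\psi\Big\|^2\,=\,Ks+\sum_{k\ne k'}\Big\langle(k\,k')\,\psi,\,\sum_{j=1}^K(j\,k)\,\psi\Big\rangle.
$$
By Lemma~\ref{l:JM}, this is at most $Ks+(2L+2)s^2$. Now~\eqref{eq:P} gives
\begin{equation}\label{eq:small}
\langle\Psi,P\Psi\rangle\,\ge\,\frac K2-\frac{2Ks+(4L+4)s^2}{b^2}\,.
\end{equation}

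\smallskip
\noindent\emph{An auxiliary bound.} If polynomials $\chi_i$\,, $i\in\zz_b$\,, are homogeneous of degree $s$ in the group~$u^p$, then
\begin{equation}\label{eq:aux}
\sum_{a}\Big\|\sum_i\partial^p_{i,a}\chi_i\Big\|^2\,\le\,(b+s)\sum_i\|\chi_i\|^2.
\end{equation}
Indeed, the adjoint map sends $\eta=(\eta_a)_a$ to $\big(\sum_au^p_{i,a}\eta_a\big)_i$\,. The squared norm of this image is $b\|\eta\|^2+\langle\eta,X\eta\rangle$, where $X_{aa'}=\sum_iu^p_{i,a'}\partial^p_{i,a}$\,. As above, $X$ is a sum of at most $s$ transpositions.

\smallskip
\noindent\emph{Terms with $|S|=3$.} We use only~\eqref{eq:code}, so we can assume that $S=\{1,2,3\}$. For $l\in\zz_b$ and $\gamma\in[L]^3$, let
$$
\phi_{l,\gamma}\,:=\,\sum_{I\in\mathcal C,\ I_4=l}\partial^1_{I_1,\gamma_1}\partial^2_{I_2,\gamma_2}\partial^3_{I_3,\gamma_3}\,\psi.
$$
For fixed $l$, the index $I_3$ takes each value once. Apply~\eqref{eq:aux} to the third group, and then sum over $l,\gamma_1,\gamma_2$. Since $(I_1,I_2)$ takes each value once on $\mathcal C$, we obtain
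\begin{equation}\label{eq:phi}
\sum_{l,\gamma}\|\phi_{l,\gamma}\|^2\,\le\,(b+s)\sum_{I\in\mathcal C}\,\sum_{\gamma_1,\gamma_2}\big\|\partial^1_{I_1,\gamma_1}\partial^2_{I_2,\gamma_2}\psi\big\|^2\,=\,(b+s)\,s^2.
\end{equation}
Write $\al=(\gamma,a)$ and $\be=(\gamma',a)$. Using $t_\al\partial_\be=\partial_\be t_\al-\delta_{\al\be}$\,, we see that the term for $S$ equals
$$
\frac1{b^2}\sum_{l,a,\gamma,\gamma'}\big\langle\partial_{(\gamma,a)}\phi_{l,\gamma'}\,,\,\partial_{(\gamma',a)}\phi_{l,\gamma}\big\rangle
\,=\,\frac1{b^2}\sum_{l,a}\Big\|\sum_\gamma t_{(\gamma,a)}\phi_{l,\gamma}\Big\|^2-\frac L{b^2}\sum_{l,\gamma}\|\phi_{l,\gamma}\|^2.
$$
By~\eqref{eq:phi}, each of the four such terms is at least $-L(b+s)s^2/b^2$.

\smallskip
\noindent\emph{The term with $|S|=4$.} By the same commutation, it equals
$$
\Big\|\sum_\al t_\al\,\tau_\al^*\psi\Big\|^2-\sum_\al\|\tau_\al^*\psi\|^2.
$$
Here $\tau^*_{(\gamma,a)}\psi=b^{-1}\sum_l\partial^4_{l,a}\phi_{l,\gamma}$\,. By \eqref{eq:aux} and~\eqref{eq:phi}, this term is at least $-(b+s)^2s^2/b^2$.

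\smallskip
Adding these estimates to~\eqref{eq:small}, we conclude:
$$
\|R\psi\|^2\,\ge\,\frac K2-\frac{2Ks}{b^2}-\frac{s^2}{b^2}\Big(4L+4+4L(b+s)+(b+s)^2\Big).
$$
We have $2s/b^2\le1/4$, \ $4L+4\le L(b+s)$ and $b+s\le L$. Thus the last bracket is at most $6L(b+s)$. Since $L=b^4$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:hit}
Let $Q\ne0$ be a narrow homogeneous polynomial of degree at most~$b^8$. Then $Q$ is nonzero at some sum of $128\,b^6$ tensors of the form~$\tau(u)$.
\end{lemma}

\begin{proof}
Let $k=\deg Q$, and suppose first that $k\ge512\,b^5$. Put
$$
s_0\,:=\,\Big\lfloor\tfrac18\big(k/b^2\big)^{1/3}\Big\rfloor,\qquad\text{so that}\qquad b\le s_0\le b^2/8.
$$
For $0\le s<s_0$\,, the polynomial $\psi=R^sQ$ satisfies the assumptions of Lemma~\ref{l:norm} with $K=k-s\ge k/2$. Moreover,
$$
6\,b^2s^2(b+s)\,\le\,12\,b^2s_0^3\,\le\,\tfrac{12}{512}\,k\,<\,K/4.
$$
By induction, $R^{s_0}Q\ne0$. Hence for some value of $u$, the $s_0$-th derivative of $Q$ in the direction $\tau(u)$ is a nonzero narrow polynomial of degree $k-s_0$.

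Repeat this step while the degree is at least $512\,b^5$. Since $s_0\ge\frac1{16}(k/b^2)^{1/3}$, we have
$$
k^{2/3}-(k-s_0)^{2/3}\,\ge\,\tfrac23\,k^{-1/3}s_0\,\ge\,\tfrac1{24}\,b^{-2/3}.
$$
Initially $k^{2/3}\le b^{16/3}$, so there are at most $24\,b^6$ steps. After that, lower the degree by one at a time. This is possible because every tensor of rank one has the form $\tau(u)$. In total, we use at most $24\,b^6+512\,b^5\le128\,b^6$ directions, and we end with a nonzero constant. Therefore $Q$ is not identically zero on the span of these directions. Scalar multiples of $\tau(u)$ have the same form, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mult}}
Let $\la=\big((2L+2)^L\big)$ and $d=\binom{L+1}2$, so that $|\la|=4d$ and $b^8/2<d\le b^8$. The highest weight vectors of weight $\la$ are the $\SL_L$-invariants of degree $d$ of the restriction of a quartic to~$\cc^L$.

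One of them is the \defn{catalecticant} $\det\big[T(qq')\big]$, where $q,q'$ run over the $d$ quadratic monomials in $e_1,\ldots,e_L$. It is nonzero, since it is a Gram determinant when $T$ is integration over the real unit sphere. Each fourth power contributes a matrix of rank at most one, so the catalecticant vanishes on $\si_r$ for $r<d$. Thus
$$
\mult_\la(\si_r)\,\le\,a_\la-1\qquad\text{for all}\ \ r\le b^8/2.
$$

Now let $f\ne0$ be any highest weight vector of weight~$\la$. For a tensor $t$, define
$$
T_t(v)\,:=\,\sum_\al t_\al\,v_{\al_1}v_{\al_2}v_{\al_3}v_{\al_4}\qquad\text{and}\qquad Q(t)\,:=\,f(T_t).
$$
Then $Q\ne0$. Let us check that $Q$ is narrow. Moving $t$ along a slice changes $T_t$ by multiples of one linear form. By the $\SL_L$-invariance, we can assume that this form is~$v_1$. The degree of $f$ in the coefficients of monomials divisible by $v_1$ is at most $\la_1=2L+2$, as needed.

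Observe that $T_{\tau(u)}$ is obtained from $G_b$ by substituting linear forms in $v$ for the variables. By Lemma~\ref{l:hit}, the polynomial $f$ is therefore nonzero at a quartic obtained from $F_b$ by a linear substitution. Every such quartic lies in $\overline{\GL_m\,F_b}$. Since $f$ was arbitrary, we conclude:
$$
\mult_\la\big(\overline{\GL_m\,F_b}\big)\,=\,a_\la\,>\,\mult_\la(\si_r).
$$
This proves the theorem. \qed

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}
The bound $\WR(F_b)=\Omega(m^{8/7})$ is easy by itself, as one can compute the rank of a catalecticant matrix. The content of Theorem~\ref{t:mult} is that multiplicities alone detect it. In the terminology of~\cite{IK}, our rectangle is a \emph{vanishing ideal occurrence obstruction}, as are the obstructions in~\cite{DIP}. Note that the proof never computes~$a_\la$.

\subsection{}
We do not know how large $\Mult(F)$ can be for quartics, and we see no reason for the exponent $8/7$ to be optimal. The logarithm in Theorem~\ref{t:occ} comes from asking a single class to absorb all leftovers, and it is probably unnecessary.

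\subsection{}
For odd $n$, unions do not preserve positivity. For example, $(3,3)$ does not occur in $h_2[h_3]$. Our proof thus says nothing about cubics. Nor does it cover tensors of order three, where occurrence obstructions give nontrivial linear bounds~\cite{BI}. Still, we expect the same answer in every degree.

\begin{conj}
For every fixed $n\ge3$, we have $\Occ(F)=O(m)$ for all $F\in S^nV^*$.
\end{conj}

\subsection{}
The exponent $\omega$ of matrix multiplication is the growth exponent of the border Waring rank of $\operatorname{tr}(X^3)$, where $X$ is a generic $N\times N$ matrix~\cite{CHILO}. Multiplying this cubic by a new variable $x_0$ changes its border Waring rank by at most a constant factor. By Theorem~\ref{t:occ}, occurrence obstructions for the quartic $x_0\operatorname{tr}(X^3)$ give only $O(N^2\log N)$, so they cannot show that $\omega>2$.

\begin{thebibliography}{CHILO}

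\bibitem[BI]{BI} P.~B\"urgisser and C.~Ikenmeyer, Explicit lower bounds via geometric complexity theory, in \emph{Proc.\ 45th STOC} (2013); arXiv:1210.8368.

\bibitem[BIP]{BIP} P.~B\"urgisser, C.~Ikenmeyer and G.~Panova, No occurrence obstructions in geometric complexity theory, \emph{J.~Amer.\ Math.\ Soc.}~\textbf{32} (2019), 163--193.

\bibitem[CHILO]{CHILO} L.~Chiantini, J.~D.~Hauenstein, C.~Ikenmeyer, J.~M.~Landsberg and G.~Ottaviani, Polynomials and the exponent of matrix multiplication, \emph{Bull.\ London Math.\ Soc.}~\textbf{50} (2018), 369--389.

\bibitem[DIP]{DIP} J.~D\"orfler, C.~Ikenmeyer and G.~Panova, On geometric complexity theory: Multiplicity obstructions are stronger than occurrence obstructions, \emph{SIAM J.\ Appl.\ Algebra Geom.}~\textbf{4} (2020); arXiv:1901.04576.

\bibitem[GZ]{GZ} D.~Goyeneche and K.~\.{Z}yczkowski, Genuinely multipartite entangled states and orthogonal arrays, \emph{Phys.\ Rev.~A}~\textbf{90} (2014), 022316.

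\bibitem[GU]{GU} J.~A.~Grochow and J.~Urisman, Geometric complexity theory and graph isomorphism, preprint (2026); arXiv:2606.26244.

\bibitem[IK]{IK} C.~Ikenmeyer and U.~Kandasamy, Implementing geometric complexity theory: On the separation of orbit closures via symmetries, in \emph{Proc.\ 52nd STOC} (2020).

\bibitem[IP]{IP} C.~Ikenmeyer and G.~Panova, Rectangular Kronecker coefficients and plethysms in geometric complexity theory, \emph{Adv.\ Math.}~\textbf{319} (2017), 40--66.

\bibitem[LS]{LS} S.~Luo and M.~Sellke, The Saxl conjecture for fourth powers via the semigroup property, \emph{J.~Algebraic Combin.}~\textbf{45} (2017), 33--80.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ.\ Press, 1995.

\bibitem[MM]{MM} H.~Matsumura and P.~Monsky, On the automorphisms of hypersurfaces, \emph{J.~Math.\ Kyoto Univ.}~\textbf{3} (1964), 347--361.

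\bibitem[MS]{MS} K.~D.~Mulmuley and M.~Sohoni, Geometric complexity theory~II: Towards explicit obstructions for embeddings among class varieties, \emph{SIAM J.\ Comput.}~\textbf{38} (2008), 1175--1206.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.}~\textbf{2} (1996), 581--605.

\bibitem[PP]{PP} I.~Pak and G.~Panova, Durfee squares, symmetric partitions and bounds on Kronecker coefficients, \emph{J.~Algebra}~\textbf{629} (2023); arXiv:2207.02561.

\bibitem[Rez]{Rez} B.~Reznick, An inequality for products of polynomials, \emph{Proc.\ Amer.\ Math.\ Soc.}~\textbf{117} (1993), 1063--1073.

\end{thebibliography}

\end{document}
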